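\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
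\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Birational sheets of reductive groups in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of any characteristic $p$. We prove that every conjugacy class of $G$ is birationally induced from a birationally rigid class of a Levi subgroup, uniquely up to conjugacy. Consequently the birational sheets partition $G$. They are unibranch with smooth normalization, and for $p\neq 2,3$ they are smooth in all types.
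\end{abstract}

\section{Introduction}

A sheet for the action of an algebraic group is an irreducible component of the union of the orbits of a given dimension. Sheets of semisimple Lie algebras were investigated by Borho and Kraft \cite{BK}. Sheets of conjugacy classes in a reductive group $G$ are described by means of Lusztig--Spaltenstein induction \cite{LS}, in good characteristic \cite{CE} and in bad characteristic (see \cite{ACE}). Different sheets may meet, and a sheet may be singular.

Losev \cite{Lo} obtained a better behaved decomposition of a complex reductive Lie algebra by keeping only the inductions whose generalized Springer map is birational. His birational sheets are disjoint and have a smooth bijective normalization. He also sketched a proof that they are smooth, leaving aside some cases in exceptional types. His argument rests on Namikawa's theory of Poisson deformations \cite{Na2} and is closely tied to the $\mathbb{Q}$-factorial terminalizations of nilpotent orbit closures \cite{Na1,Fu}. Ambrosio \cite{Am} transferred these results to a complex semisimple simply connected group, by reduction to the Lie algebra. He showed that its birational sheets form a partition, that they are unibranch with smooth normalization, and that they are smooth in classical types. For other complex groups he obtained a partition from a weaker notion of birationality. Later work on spherical birational sheets \cite{AC} and on orbit covers \cite{We} is also set over $\mathbb{C}$.

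In this paper we remove the hypotheses on the field and on the isogeny type. For \emph{every} connected reductive group in \emph{every} characteristic $p$, the birational sheets form a partition (Theorem \ref{thm_partition}) and are unibranch with smooth normalization (Theorem \ref{thm_normalization}). If $p\ne2,3$ they are smooth, exceptional types included (Theorem \ref{thm_smooth}). We do not decide whether they are smooth for $p=2,3$.

The reduction to Losev's theorem is not available in bad characteristic. There are extra unipotent classes, centralizers need not be smooth, and uniqueness becomes false if ``birational'' is replaced by ``generically bijective'' (Example \ref{eg_sp4}). We give instead a direct proof, which uses neither Poisson deformations nor lists of unipotent classes.

Section \ref{s_ind} collects the properties of birational induction that we need. In Section \ref{s_unique} we attach to a conjugacy class a family of convex minimization problems on the vector building of $G$. We show that their solutions are exactly the parabolic subgroups through which the class is birationally induced. The tool is the instability theory of Kempf \cite{Ke} and Ramanan--Ramanathan \cite{RR}, used much as for canonical reductions of principal bundles. Interpolating between two such problems gives the uniqueness of birational induction (Theorem \ref{thm_unique}), and the partition follows in Section \ref{s_sheets}. Section \ref{s_local} treats the local geometry. The reflection group that appears there, and the idea of testing deformations on transversal rational double points, are modelled on \cite{Na2,Lo}. Artin's simultaneous resolution \cite{Ar} takes the place of Poisson deformation theory.

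\section{Notations and conventions}\label{s_not}

Throughout, $k$ is algebraically closed of characteristic $p\ge0$ and $G$ is connected reductive over $k$, with Weyl group $W$. Lie algebras are denoted by gothic letters and conjugation by $g\cdot x$. A \emph{class} is a conjugacy class. Subgroups are reduced unless they are called group schemes. For $K\le G$ we write $K_x$ for the centralizer group scheme, so that $K\cdot x\simeq K/K_x$, and $C_K(x)$ for the reduced centralizer. The notation $P=LU$ is a Levi decomposition of a parabolic subgroup.

Every class $O$ has even dimension, and $\overline O$ contains finitely many classes \cite{Lu76}, \cite[II.10.15]{Sp}. Hence $X_O:=\Spec k[O]$ is the normalization of $\overline O$. For $s$ in a maximal torus $T$, the scheme $G_s$ is smooth. It is generated by $T$, by the root subgroups with $\alpha(s)=1$, and by representatives of the stabilizer $W_s$. If $s$ is the semisimple part of $x$, then $G_x\le G_s$. A character of $G_x$, or of $C_G(x)$, which is trivial on a maximal torus has finite order.

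Linearized line bundles are written additively, and obvious pull-backs are omitted. To \emph{shrink} a variety with a group action is to remove an invariant closed subset of codimension at least $2$. Let $p>0$, let $Y$ be smooth, and let $\cF\subset T_Y$ be a subbundle closed under brackets and $p$-th powers. The functions killed by $\cF$ define a smooth quotient $Y/\cF$, and there is a canonical exact sequence $0\to\cF\to T_Y\to T_{Y/\cF}\to \mathrm{Fr}^*\cF\to0$, see \cite{Ek}. Thus
\begin{equation}\label{eq_fol}
\det T_{Y/\cF}=\det T_Y+(p-1)\det\cF .
\end{equation}

\section{Birational induction}\label{s_ind}

\subsection{The generalized Springer map}

A \emph{datum} is a pair $(L,C)$, where $L$ is a Levi subgroup of $G$ and $C$ is a class of $L$. For $P=LU$, the image of
\[
\gamma_{P,C}\colon G\times^P\overline CU\to G,\qquad g*y\mapsto g\cdot y,
\]
is the closure of a class $\Ind_L^GC$. This class does not depend on $P$, and
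\begin{equation}\label{eq_dim}
\dim\Ind_L^GC=\dim C+2\dim U .
\end{equation}
For unipotent $C$ this is proved in \cite{LS}, in all characteristics. If $su\in C$ is a Jordan decomposition, every element of $suU$ is $U$-conjugate to an element of $su(U\cap C_G(s)^\circ)$. So the general case follows from the unipotent case in $C_G(s)^\circ$, as in \cite{CE}. By \eqref{eq_dim}, the map $\gamma_{P,C}$ is generically finite onto its image, and the induced class meets $\overline CU$ in a single $P$-orbit. For $x$ in this orbit, $\deg\gamma_{P,C}$ is the length of $G_x/P_x$.

\begin{definition}
The class $\Ind_L^GC$ is \emph{birationally induced} from $(L,C)$ if $\deg\gamma_{P,C}=1$ for some $P=LU$. A class is \emph{birationally rigid} if it is not birationally induced from a proper Levi subgroup. A datum $(L,C)$ is birationally rigid if $C$ is so in $L$.

Let $x\in P=LU$ and let $C$ be the class of the image of $x$ in $L$. We call $P$ a \emph{polarization} of $x$, with datum $(L,C)$, if $P\cdot x$ is dense in $CU$ and $G_x\le P$ as schemes.
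\end{definition}

So $P$ is a polarization of $x$ exactly when $\gamma_{P,C}$ is birational onto the closure of $O=G\cdot x$. In that case $O$ is open in the smooth variety
\[
Y_P:=G\times^PCU .
\]
An element has finitely many polarizations. Indeed, for each standard $P$ only finitely many $C$ induce to $O$, and each of them gives at most one polarization of $x$.

\begin{lemma}[Transitivity]\label{lem_trans}
Let $P=LU\le Q=MU_Q$ with $L\le M$. Let $x\in P$ have image $y$ in $M$. Then $P$ is a polarization of $x$ if and only if $Q$ is a polarization of $x$ and $P\cap M$ is a polarization of $y$ in $M$. In particular, a polarization is minimal if and only if its datum is birationally rigid.
\end{lemma}

\begin{proof}
Let $C\subset L$ and $C'\subset M$ be the classes of the images of $x$. If $P\cdot x$ is dense in $CU$, then $(P\cap M)\cdot y$ is dense in $C(U\cap M)$. Hence $C'=\Ind_L^MC$, and $G\cdot x=\Ind_M^GC'$ by \eqref{eq_dim}. Conversely, these two equalities give $G\cdot x=\Ind_L^GC$, again by \eqref{eq_dim}. When they hold, $\gamma_{P,C}$ factors through $\gamma_{Q,C'}$, and $\deg\gamma_{P,C}=\deg\gamma_{P\cap M,C}\deg\gamma_{Q,C'}$.
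\end{proof}

\subsection{Independence of the parabolic subgroup}

Fix a datum $(L,C)$ and put $Z=Z(L)^\circ$. Call $z\in Z$ \emph{general} if the semisimple parts of the elements of $zC$ have their centralizers in $L$. By the description of $G_s$ in Section \ref{s_not}, this holds on a dense open subset of $Z$. For general $z$, every $P=LU$ is a polarization of every element of $zC$, by \eqref{eq_dim}.

Fix an embedding $G\subset \mathrm{GL}_n\subset\mathbb{A}^{n^2}\subset\mathbb{P}^{n^2}$. The degree of a class means the degree of its projective closure.

\begin{lemma}\label{lem_degree}
The product $\deg\gamma_{P,zC}\cdot\deg\Ind_L^G(zC)$ depends neither on $z\in Z$ nor on $P=LU$. Hence $\deg\gamma_{P,zC}$ is independent of $P$, and depends on $z$ only through the class $\Ind_L^G(zC)$.
\end{lemma}

\begin{proof}
Left and right multiplication by $G$ extend to $\mathbb{P}^{n^2}$. If $F$ is the projective closure of $CU$, then $zF$ is that of $zCU$. The varieties $G\times^PzF$ form a flat projective family over $Z$, mapping to $\mathbb{P}^{n^2}$. The product in the statement is the top self-intersection of the pull-back of $\sO(1)$ on the fibre over $z$, so it is constant. For general $z$ it equals $\deg\Ind_L^G(zC)$, which does not involve $P$.
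\end{proof}

\subsection{A symmetry of conjugacy classes}

\begin{lemma}\label{lem_theta}
Let $S$ be a maximal torus of $C_G(x)$. There is an automorphism $\theta$ of $G$ which inverts $x$ and every element of $S$, and which is the product of an inner automorphism and an automorphism inverting a maximal torus. It permutes the polarizations of $x$ and preserves their data up to conjugacy.
\end{lemma}

\begin{proof}
Let $\theta_0$ invert a maximal torus $T$, and put $\iota(g)=\theta_0(g)^{-1}$. It is known that $\iota$ preserves every class; we recall why. Since $\iota$ fixes $T$ pointwise and preserves $C_G(s)^\circ$ for $s\in T$, it suffices to treat unipotent classes. The map $(gT,t)\mapsto(\theta_0(g)T,t)$ lifts $\iota$ to the $W$-covering of the regular semisimple locus, and commutes with $W$. So $\iota$ preserves the intersection complex on $G$ attached to each irreducible representation of $W$. By the Springer correspondence \cite[Theorem 6.5]{Lu84}, the closure of any unipotent class is the support of the restriction of one of these complexes to the unipotent variety. This proves the claim.

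Now take $T\ge S$ and apply the claim in $C_G(S)$. Composing $\theta_0$ with conjugation by a suitable element of $C_G(S)$ gives $\theta$. If $P$ is a polarization of $x$ with datum $(L,C)$, then $\theta(P)$ is one with datum $(\theta(L),\theta(C)^{-1})$. Up to an inner automorphism, $\theta$ inverts a maximal torus of $L$. By the claim for $L$, the two data are conjugate.
\end{proof}

\begin{corollary}\label{cor_form}
Every class $O$ carries a non-zero invariant pluricanonical form $\omega_O$. If $P$ is a polarization of $x\in O$, then $\omega_O$ has neither zeros nor poles on $Y_P$.
\end{corollary}

\begin{proof}
The automorphism $y\mapsto\theta(y)^{-1}$ of $O$ fixes $x$ and reverses the action of $S$. So the weights of $S$ on $T_xO$ sum to zero, and $G_x$ acts on $\det T_xO$ by a character of finite order. This gives $\omega_O$, uniquely up to scalars and powers. The $P$-module $\det\fu\otimes\det(\fg/\fp)$ is trivial. Therefore the canonical bundle of $Y_P$, restricted to $CU$, is equivariantly the pull-back of that of $C$. Thus $\omega_C$ yields an invariant nowhere vanishing pluricanonical form on $Y_P$.
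\end{proof}

A \emph{boundary divisor} of $O$ is a $G$-invariant divisorial valuation $E$ of $k(O)$ with a centre on $\overline O$. Repeatedly blowing up centres and normalizing extracts any finite set $\cE$ of boundary divisors \cite[Lemma 2.45]{KM}. So there is a smooth $G$-variety $Y\supset O$, mapping to $\overline O$, such that the components of $Y\setminus O$ are the divisors in $\cE$. We call $Y$ a \emph{model} for $\cE$. The divisors in $Y_P\setminus O$ are the \emph{boundary divisors of} $Y_P$; they satisfy $\ord_E\omega_O=0$.

\section{Uniqueness of birational induction}\label{s_unique}

\subsection{A convex problem on the building}

Fix a rational $W$-invariant scalar product on $X^*(T)_\R$ and transport it to all maximal tori. For $P=LU$, let $\fa_P^+\subset X^*(P)_\R$ be the closed cone of \emph{dominant} elements, those pairing non-negatively with the roots of $U$. For $P\le Q$, the cone $\fa_Q^+$ is a face of $\fa_P^+$. Gluing along faces gives the vector building $\Delta(G)$. We write $P(\lambda)$ for the largest $P$ with $\lambda\in\fa_P^+$. The points with $T\le P(\lambda)$ form an apartment $X^*(T)_\R$, and any two points lie in a common apartment. For integral $\lambda$, let $w_\lambda$ be a $P(\lambda)$-eigenvector of weight $\lambda$ in the simple $G$-module with that highest weight.

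Let $K\supset k$ be a field with a discrete valuation $v$, trivial on $k$, and valuation ring $R$. For a $k$-vector space $V$, extend $v$ to $V\otimes K$ as the minimum over coordinates. Since $G/P$ is proper, any $g\in G(K)$ can be written $g=hq$ with $h\in G(R)$ and $q\in P(K)$. The formula
\[
b_g(\lambda):=v(\lambda(q))\qquad(\lambda\in\fa_P^+)
\]
defines a function on $\Delta(G)$ which is linear on each cone. For integral $\lambda$ we have $b_g(\lambda)=v(gw_\lambda)$.

\begin{lemma}\label{lem_concave}
If $\lambda,\mu$ lie in an apartment, then $b_g(\lambda+\mu)\ge b_g(\lambda)+b_g(\mu)$.
\end{lemma}

\begin{proof}
We may assume that $\lambda,\mu\in X^*(T)$. Write $g=hq$ for a Borel subgroup lying between $T$ and $P(\lambda+\mu)$. The component of weight $\lambda+\mu$ of $q(w_\lambda\otimes w_\mu)$ is $(\lambda+\mu)(q)\,w_\lambda\otimes w_\mu$. Hence $b_g(\lambda)+b_g(\mu)=v(q(w_\lambda\otimes w_\mu))\le b_g(\lambda+\mu)$.
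\end{proof}

We use instability theory in the following form.

\begin{lemma}\label{lem_kempf}
Let $L$ be connected reductive, and let $V$ be an $L$-module on which $Z(L)^\circ$ acts by a character $\beta$. Suppose that a subgroup $H\le L$ acts on a non-zero $w\in V$ by a character $\chi$. Then there is a rational $\nu\in\Delta(L)$ such that
\[
H\le P(\nu),\qquad \nu|_{Z(L)^\circ}=\beta,\qquad \nu|_H=\chi\ \text{ in }X^*(H)_\R,
\]
and $b_l(\nu)\ge v(lw)$ for all $K$ and all $l\in L(K)$.
\end{lemma}

\begin{proof}
We find a parabolic $Q\ge H$ of $L$, a $Q$-stable subspace $V'\ni w$, and a homogeneous polynomial $f$ on $V'$ of degree $N>0$, such that $f(w)\neq0$ and $f(qw)=\xi(q)f(w)$ for a dominant character $\xi$ of $Q$. If $w$ is semistable for $[L,L]$, take $Q=L$ and an $[L,L]$-invariant $f$. Otherwise let $Q$ be Kempf's optimal parabolic, which contains the stabilizer of the line $kw$ \cite{Ke}, and let $V'$ be the smallest term of the optimal filtration containing $w$. By \cite[Proposition 1.12]{RR}, the leading term of $w$ is semistable for the Levi quotient of $Q$, once a power of the linearization is twisted by a dominant character. This provides $f$.

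Put $\nu=\xi/N$. The first three assertions follow from the homogeneity of $f$. If $l=hq$ with $h\in L(R)$ and $q\in Q(K)$, then $Nv(lw)=Nv(qw)\le v(f(qw))=Nb_l(\nu)$.
\end{proof}

For the rest of this section fix $x\in G$, its class $O$, the reduced centralizer $H=C_G(x)$ and a maximal torus $S\le H$. Put
\[
\Delta^H=\{\lambda\in\Delta(G)\mid H\le P(\lambda)\}.
\]
For each boundary divisor $E$, choose a finite extension $K$ of $k(O)$, a valuation $v$ extending $\ord_E$, and $g_E\in G(K)$ such that $g_E\cdot x$ is the generic point of $O$. Write $b_E=b_{g_E}$.

These choices detect poles in the following way. Let $P\ge H$ and write $g_E=hq_E$ with $h\in G(R)$ and $q_E\in P(K)$. Let $G\times^PF$ be a normal variety with open orbit $G/H'$, for a group scheme $H\le H'\le P_x$, and let $x'\in F$ be the base point. The extension $k(G/H')/k(O)$ is purely inseparable, so $E$ extends uniquely to it. Suppose that $E$ is a divisor on $G\times^PF$. Then $g_E\cdot x'$ extends to an $R$-point dominating the local ring of $E$. Hence, for an equivariant rational map $\psi$ from $F$ to a $P$-module,
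\begin{equation}\label{eq_poles}
\psi\text{ is regular along }E\iff v(q_E\psi(x'))\ge0 .
\end{equation}

Given a finite set $\cE$ of boundary divisors, define
\[
D\colon\Delta^H\to X^*(S)_\R\times\R^{\cE},\qquad D(\lambda)=\bigl(\lambda|_S,(b_E(\lambda))_{E\in\cE}\bigr).
\]
In the target, write $\delta'\ge\delta$ if the components in $X^*(S)_\R$ are equal and every other coordinate of $\delta'$ is at least that of $\delta$. Let $\lambda,\mu\in\Delta^H$ lie in the apartment of $T$. The connected group $P(\lambda)\cap P(\mu)$ contains $H$ and $T$, and is contained in $P(\lambda+\mu)$. So Lemma \ref{lem_concave} gives
\begin{equation}\label{eq_concave}
\lambda+\mu\in\Delta^H,\qquad D(\lambda+\mu)\ge D(\lambda)+D(\mu).
\end{equation}

\begin{lemma}
If the set $\{\mu\in\Delta^H\mid D(\mu)\ge\delta\}$ is not empty, it has a unique shortest element, denoted $\lambda(\delta)$.
\end{lemma}

\begin{proof}
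Identify each cone $\fa_P^+\subset\Delta^H$ with the cone of the standard parabolic conjugate to $P$. Fix an integral point $\lambda$ of the latter and let $P$ vary. Then $\lambda|_S$ is a weight of a fixed $G$-module. The number $v(g_Ew_\lambda)$ lies in a discrete group and is bounded in terms of the matrices of $g_E^{\pm1}$. So only finitely many linear maps occur as $D|_{\fa_P^+}$. Up to isometry we are therefore minimizing the norm over finitely many closed polyhedra, and the minimum is attained. By \eqref{eq_concave}, the midpoint of two distinct shortest elements would be a shorter element of the set.
\end{proof}

\begin{lemma}\label{lem_two}
\begin{enumerate}
\item[(i)] If $\lambda,\mu\in\Delta^H$ and $\lambda|_S+\mu|_S=0$, then $b_E(\lambda)+b_E(\mu)\ge0$ for every boundary divisor $E$.
\item[(ii)] Let $P$ be a polarization of $x$, and suppose that $\cE$ contains the boundary divisors of $Y_P$. Then every $\lambda\in\fa_P^+$ equals $\lambda(\delta)$ for $\delta=D(\lambda)$.
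\end{enumerate}
\end{lemma}

\begin{proof}
In (ii) we must show that $D(\mu)\ge D(\lambda)$ implies $|\mu|\ge|\lambda|$. In both parts, the conditions on $(\lambda,\mu)$ define a rational polyhedral cone in a product of two cones of $\Delta^H$. So we may assume that $\lambda$ and $\mu$ are integral and sufficiently divisible.

(i) The vector $w_\lambda\otimes w_\mu$ is fixed by $H$. Each coordinate of its orbit map has a power in $k[O]$, so it is integral over $k[\overline O]$. Hence $v(g_E(w_\lambda\otimes w_\mu))\ge0$.

(ii) Let $(L,C)$ be the datum of $P$, and let $F$ be the normalization of $CU$ in $k(P/H)$. Since $\lambda=\mu$ on $H$, the formula $\psi(qH)=\lambda(q)^{-1}qw_\mu$ defines a rational map on $F$. It is regular by \eqref{eq_poles}. Take $T\le L$ and a non-zero coordinate of $\psi$ along a vector of $T$-weight $\beta$ in the module containing $w_\mu$. Conjugation by $z\in Z(L)^\circ$ multiplies the value of this coordinate by $(\beta-\lambda)(z)$, and a power of it lies in $k[C]\otimes k[U]$. So on $Z(L)^\circ$ the character $\beta-\lambda$ is a non-negative combination of roots of $U$. Thus $(\beta-\lambda,\lambda)\ge0$, and $|\mu|\ge|\beta|\ge|\lambda|$.
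\end{proof}

\subsection{Shortest elements give polarizations}

The next result is the heart of the paper. The problem involves only the reduced centralizer, yet its solution contains the whole scheme $G_x$.

\begin{proposition}\label{prop_key}
Suppose that $\ord_E\omega_O\le0$ for all $E\in\cE$. If $\lambda=\lambda(\delta)$ for some $\delta$, then $P(\lambda)$ is a polarization of $x$.
\end{proposition}

\begin{proof}
Write $P=P(\lambda)=LU$. Then $x\in H\le P$; let $C$ be the class of the image of $x$ in $L$. Let $Y$ be a model for $\cE$, and let $Y'$ be its normalization in $k(G/P_x)=k(O)\,k(G/P)$. The map $Y'\to Y$ is finite and purely inseparable. We shrink whenever necessary, so that the varieties below are smooth, the rational maps are morphisms, and the kernels are subbundles. Then $Y'=G\times^PF$, where $F$ is a smooth $P$-variety with dense orbit $P\cdot x$. The inclusion of this orbit extends to a morphism $\phi\colon F\to P$.

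Let $\mathcal{M}$ be a linearized line bundle on a $P$-variety. Write $\mathcal{M}\preceq0$ if a positive multiple of $\mathcal{M}$ has a non-zero equivariant map to $V\otimes\sO$, where $V$ is a $P$-module all of whose weights $\beta$ satisfy $(\beta,\lambda)\le0$. Write $\mathcal{M}\prec0$ if these inequalities can be taken strict. Both relations are preserved by dominant pull-backs and by sums, and a sum is strict if one summand is. On $F$ put
\[
\cA=\det T_{Y'}=\det T_F-\det\fu,\qquad \cK=\det T_Y-\det T_{Y'} .
\]

\emph{Step 1. We have $\cA\preceq0$, and $\cA\prec0$ unless $P\cdot x$ is dense in $CU$.}
Trivialize the tangent bundle of $P$ by left translations. Let $\cF$ and $\cI$ be the kernel and the image of $T_F\to\fp\otimes\sO\to\fl\otimes\sO$. Since $\phi$ is generically an immersion, $\cF$ embeds in $\fu\otimes\sO$. Put $i=\operatorname{rk}\cI$ and $j=\dim U-\operatorname{rk}\cF$. We get a non-zero map
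\[
\cA=\det\cI+\det\cF-\det\fu\longrightarrow\Lambda^i\fl\otimes\Lambda^j\fu^*\otimes\sO .
\]
So $\cA\preceq0$, strictly if $j>0$. Note also that $\det\cI\preceq0$.

Suppose that $j=0$. Then the left invariant vector fields from $\fu$ are tangent to $\overline{\phi(F)}$. If $p=0$, this variety is stable under right translation by $U$, so $P\cdot x$ is dense in $CU$. If $p>0$, it is stable under the first Frobenius kernel $U_1$. Then $F_1=F/\cF$ maps equivariantly to $P/U_1$, birationally onto its image. The smooth group $P/U_1$ has Levi quotient $L$, and the Lie algebra $\fu_1$ of its unipotent radical has the weights of $\fu$ multiplied by $p$. Put $\cA_1=\det T_{F_1}-\det\fu_1$. By \eqref{eq_fol},
\[
\cA_1=\cA+(p-1)(\det\cF-\det\fu),\qquad\text{that is,}\qquad p\cA=\cA_1+(p-1)\det\cI .
\]
Hence $\cA_1\prec0$ implies $\cA\prec0$. Repeat the argument for $F_1\to P/U_1$, and continue with the higher Frobenius kernels. If $j>0$ at some stage, then $\cA\prec0$. Otherwise $\overline{P\cdot x}$ is stable under translation by every Frobenius kernel of $U$, hence by $U$, and $P\cdot x$ is dense in $CU$.

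\emph{Step 2. We have $\cK=0$ if $G_x\le P$, and $\cK\prec0$ otherwise.}
In the first case $Y'=Y$. In the second case $p>0$. Let $Y_n$ be the normalization of $Y$ in $k(O)\,k(G/P)^{p^n}$, so that $Y_0=Y'$ and $Y_n=Y$ for large $n$. Put $\cG_n=\ker(T_{Y_n}\to T_Y)$. Then $Y_{n+1}=Y_n/\cG_n$ and $\cG_0\ne0$, and \eqref{eq_fol} gives
\[
\cK=(p-1)\sum_n\det\cG_n .
\]
The bundle $\cG_n$ embeds in the pull-back of the tangent bundle of the $n$-th Frobenius twist of $G/P$. Over $F$, that pull-back is the constant bundle whose weights are $p^n$ times those of $\fg/\fp$. So $\det\cG_n\prec0$ whenever $\cG_n\neq0$.

\emph{Step 3.} Suppose that $P$ is not a polarization. By Steps 1 and 2, $\det T_Y=\cA+\cK\prec0$ on $F$. By hypothesis, $\omega_O^{-1}$ is a regular invariant section of a multiple of $\det T_Y$. So there is a non-zero equivariant morphism $\psi\colon F\to V$, where all weights of $V$ pair negatively with $\lambda$. The vector $\psi(x)$ is non-zero and fixed by $H$. By \eqref{eq_poles}, $v(q_E\psi(x))\ge0$ for $E\in\cE$.

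Let $w$ be the leading term of $\psi(x)$ with respect to a composition series of $V$. It has the same three properties and lies in a simple $L$-module. Apply Lemma \ref{lem_kempf} to $w$ and to the image of $H$ in $L$. We obtain $\nu\in\Delta(L)$. We regard it as a real character of the preimage $P'\le P$ of $P(\nu)\le L$. Then
\[
H\le P',\qquad\nu|_S=0,\qquad(\nu,\lambda)<0,\qquad b_{l_E}(\nu)\ge0,
\]
where $l_E$ is the image of $q_E$ in $L(K)$. The third relation holds because $(\nu,\lambda)$ depends only on $\nu|_{Z(L)^\circ}$. For small $\varepsilon>0$ we have $\lambda+\varepsilon\nu\in\fa_{P'}^+\subset\Delta^H$, and $b_E(\lambda+\varepsilon\nu)=b_E(\lambda)+\varepsilon b_{l_E}(\nu)$. Thus $D(\lambda+\varepsilon\nu)\ge\delta$ and $|\lambda+\varepsilon\nu|<|\lambda|$, a contradiction.
\end{proof}

The following consequence will be needed in Section \ref{s_local}. For complex nilpotent orbits it is due to Namikawa, Fu and Losev \cite{Na1,Fu,Lo}.

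\begin{corollary}\label{cor_rigid}
Let $O$ be birationally rigid. Then:
\begin{enumerate}
\item[(i)] every character of $H$ has a positive multiple which extends to $G$;
\item[(ii)] $\ord_E\omega_O>0$ for every boundary divisor $E$, and $X_O$ is regular in codimension $2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) As $G/H$ is quasi-affine, any character $\chi$ of $H$ occurs on a line in a $G$-module \cite{BHM}. We may assume that $Z(G)^\circ$ acts on this module by scalars. Lemma \ref{lem_kempf} gives $\nu\in\Delta^H$ with $\nu|_S=\chi|_S$. By Proposition \ref{prop_key} with $\cE=\varnothing$, the shortest such element lies in $X^*(G)_\R$. It is rational, as one sees on $Z(G)^\circ$.

(ii) Suppose that $\ord_E\omega_O\le0$. Functions on $\overline O$ vanishing on $\overline O\setminus O$ give a $G$-module, trivial on the centre, with an $H$-fixed vector $w\neq0$ such that $v(g_Ew)>0$. Lemma \ref{lem_kempf} gives $\nu\in\Delta^H$ with $\nu|_S=0$ and $b_E(\nu)>0$. Take $\cE=\{E\}$. Then $\lambda(D(\nu))$ lies in $X^*(G)_\R$ and vanishes on $S$, so it is zero. This contradicts $b_E(\nu)>0$.

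If $X_O$ were singular at a point of codimension $2$, the minimal resolution of its local ring would have an exceptional curve. The canonical class of that resolution is nef, so this curve has $\ord_E\omega_O\le0$. It is $G$-invariant because $G$ is connected, and this has just been excluded.
\end{proof}

\subsection{Proof of uniqueness}

Call two proper polarizations of $x$ \emph{linked} if they are joined by a chain of proper polarizations in which consecutive terms are comparable under inclusion.

\begin{proposition}\label{prop_linked}
Suppose that the proper polarizations of $x$ are not all linked. Then there are exactly two of them. They are maximal parabolic subgroups with conjugate data, and no non-zero real character of either is trivial on $S$.
\end{proposition}

\begin{proof}
Let $\cE$ consist of the boundary divisors of $Y_P$, for all polarizations $P$. Let $\Lambda$ be the set of $\lambda\in\Delta^H$ which are trivial on $Z(G)^\circ$ and for which $P(\lambda)$ is a polarization. By Lemma \ref{lem_trans}, $\Lambda$ is the union of the finitely many closed cones $\Lambda_P=\Lambda\cap\fa_P^+$, where $P$ is a polarization. By Lemma \ref{lem_two}(ii), $D$ is injective on $\Lambda$.

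Take non-zero $\lambda_0,\lambda_1\in\Lambda$ such that $P(\lambda_0)$ and $P(\lambda_1)$ are not linked. For $t\in[0,1]$ put
\[
\delta_t=(1-t)D(\lambda_0)+tD(\lambda_1),\qquad\lambda_t=\lambda(\delta_t).
\]
By \eqref{eq_concave}, $\lambda_t$ exists and $t\mapsto|\lambda_t|$ is convex, hence upper semicontinuous. The notation is consistent at $t=0,1$ by Lemma \ref{lem_two}(ii), and $\lambda_t\in\Lambda$ by Proposition \ref{prop_key}.

Each set $\{t\mid\lambda_t\in\Lambda_P\}$ is closed. Indeed, let $t_n\to t$ with $\lambda_{t_n}\in\Lambda_P$. A subsequence of $(\lambda_{t_n})$ converges to some $\mu\in\Lambda_P$ with $D(\mu)\ge\delta_t$ and $|\mu|\le|\lambda_t|$, so $\mu=\lambda_t$. If no $\lambda_t$ were zero, grouping these closed sets by linkage classes would disconnect $[0,1]$. Hence $\lambda_t=0$ for some $0<t<1$. Then $0\ge\delta_t$, and Lemma \ref{lem_two}(i) forces $\delta_t=0$. So $D(\lambda_1)$ is a negative multiple of $D(\lambda_0)$.

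For any non-zero $\lambda\in\Lambda$, the group $P(\lambda)$ is not linked to at least one of $P(\lambda_0)$ and $P(\lambda_1)$. By what we have just proved and the injectivity of $D$, $\lambda$ is a positive multiple of $\lambda_1$ or of $\lambda_0$. So there are exactly two proper polarizations, and both are maximal parabolic subgroups.

If $\lambda_0|_S=0$, then $\lambda_1|_S=0$ too. Lemma \ref{lem_two}(i) with $\mu=0$ then gives $D(\lambda_0)\ge0$ and $D(\lambda_1)\ge0$, so $D(\lambda_0)=0$. This is impossible. Hence $\lambda_0|_S$ and $\lambda_1|_S$ are non-zero, which proves the last assertion. Finally, take $\theta$ as in Lemma \ref{lem_theta}. The element $\lambda_0\circ\theta^{-1}\in\Lambda$ restricts to $-\lambda_0|_S$. So $\theta(P(\lambda_0))=P(\lambda_1)$, and the two data are conjugate.
\end{proof}

\begin{theorem}\label{thm_unique}
Let $G$ be connected reductive, in any characteristic. Every class of $G$ is birationally induced from a birationally rigid datum, and this datum is unique up to conjugacy.
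\end{theorem}

\begin{proof}
By Lemma \ref{lem_trans}, we must show that all minimal polarizations of $x$ have conjugate data. We argue by induction on $\dim G$, and may assume that $x$ has a proper polarization $Q$. By the inductive hypothesis for the Levi quotient of $Q$, the minimal polarizations contained in $Q$ determine a single conjugacy class $\mathfrak d(Q)$ of data. If $Q\le Q'$ then $\mathfrak d(Q)=\mathfrak d(Q')$, so $\mathfrak d$ is constant on linkage classes. If there is more than one linkage class, apply Proposition \ref{prop_linked}.
\end{proof}

\begin{example}\label{eg_sp4}
The theorem fails if $G_x\le P$ is weakened to $C_G(x)\le P$. Let $G=\mathrm{Sp}_4$ and $p=2$. The subregular unipotent class is induced from the trivial class through both maximal parabolic subgroups. For the stabilizer of a Lagrangian plane the Springer map is birational, because the plane is the image of $x-1$. The special isogeny is a bijection of $G$ which exchanges the two types of parabolic subgroups. So the other Springer map is also generically bijective, although the two Levi subgroups are not conjugate.
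\end{example}

\section{Birational sheets}\label{s_sheets}

\begin{definition}
Let $(L,C)$ be a birationally rigid datum and $Z=Z(L)^\circ$. The \emph{birational sheet} $\cS(L,C)$ is the union of the classes $\Ind_L^G(zC)$, over those $z\in Z$ for which the induction is birational.
\end{definition}

For a complex semisimple simply connected group these are the birational sheets of \cite{Am}. The triple $(M,Z(M)^\circ s,\mathcal O^M)$ used there corresponds to $L=C_G(Z(M)^\circ)$ and $C=L\cdot(s\mathcal O^M)$.

Fix such a datum and put $\cS=\cS(L,C)$ and $d=\dim\Ind_L^GC$. Let $Z_C\le Z$ be the finite group scheme stabilizing $C$ under translation, and let $A$ be the torus $Z/Z_C$. The variety $ZC$ is homogeneous under $Z\times L$, and $ZC\simeq Z\times^{Z_C}C$. So there is a smooth map $ZC\to A$, whose fibres $C_a$ are the classes $zC$. For $P=LU$ put
\[
\cY_P=G\times^PZCU\ \subset\ \widehat\cY_P=G\times^P\bigl((Z\times^{Z_C}X_C)\times U\bigr).
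\]
The second variety is the normalization of $G\times^PZ\overline CU$. It has a projective map $\gamma$ to $G$ and a flat map $\epsilon$ to $A$, which is smooth on $\cY_P$. Let $A^{bir}$ be the set of $a\in A$ for which induction from $(L,C_a)$ is birational, and put
\[
\cB=\{(y,a)\in G\times A^{bir}\mid y\in\Ind_L^GC_a\}.
\]

\begin{proposition}\label{prop_family}
The set $A^{bir}$ is open and dense in $A$. For every $P=LU$, the map $(\gamma,\epsilon)$ identifies an open subset of $\cY_P$ with the subvariety $\cB$. The set $\cS$ is irreducible and locally closed, and $\cB\to\cS$ is finite and surjective.
\end{proposition}

\begin{proof}
Let $\cS'$ be the union of the classes of dimension $d$ in the image of $\gamma$. It is open in this closed irreducible set. Its preimage $\cY'\subset\cY_P$ is the union of the open orbits of the fibres of $\epsilon$. The map $\cY'\to\cS'$ is proper with finite fibres, hence finite. The fibre of $(\gamma,\epsilon)\colon\cY'\to\cS'\times A$ through a point over $a$ has length $\deg\gamma_{P,C_a}$. By semicontinuity, the locus $\cY''$ where this length is $1$ is open, and $(\gamma,\epsilon)$ maps it isomorphically onto $\cB$. Its image $A^{bir}$ under $\epsilon$ is open and contains the general points. By Lemma \ref{lem_degree}, $\cY''$ is the full preimage of $\cS$. Hence $\cS$ is open in $\cS'$, and $\cY''\to\cS$ is finite.
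\end{proof}

\begin{theorem}\label{thm_partition}
Let $G$ be connected reductive, in any characteristic. The birational sheets form a finite partition of $G$ into irreducible locally closed subvarieties. They are parametrized by the conjugacy classes of pairs $(L,Z(L)^\circ C)$ with $(L,C)$ birationally rigid.
\end{theorem}

\begin{proof}
The data $(L,zC)$, for $z\in Z$, are all birationally rigid and define the same birational sheet. So Theorem \ref{thm_unique} and Proposition \ref{prop_family} give everything but finiteness. Let $s\in T\le L$ be the semisimple part of an element of $C$, and let $W'$ be its stabilizer in the Weyl group of $L$. The Levi subgroup $C_L((T^{W'})^\circ)$ contains $L_s$, so $C$ is birationally induced from it. It therefore equals $L$, that is, $(T^{W'})^\circ=Z$. This leaves finitely many choices for $Zs$, and hence for $ZC$.
\end{proof}

\begin{example}
In every characteristic, $\mathrm{PGL}_2$ has three birational sheets: the identity, the class of involutions, and the complement of these two. The centralizer of an involution lies in no Borel subgroup: it is disconnected for $p\ne2$ and non-reduced for $p=2$. As noted in \cite{Am}, birationality need not be constant on a Jordan class when $G$ is not simply connected. The partition does not require it to be.
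\end{example}

\section{Local geometry of birational sheets}\label{s_local}

We keep the notation of Section \ref{s_sheets} and study $\cS$ at a point $x$. Translating $C$, we assume that $O=G\cdot x$ is birationally induced from $(L,C)$. Thus $(x,1)\in\cB$, and the fibre of $\cY_P$ over $1$ is $Y_P\supset O$. Put
\[
\fa=X^*(L)_\R=X^*(A)_\R,\qquad W_\cS=N_G(L,ZC)/L,\qquad W_C=N_G(L,C)/L .
\]
The finite group $W_\cS$ acts faithfully on $\fa$ and on $A=ZC/L$, and $W_C$ is the stabilizer of $1\in A$. It acts on $\cB$ through the second factor.

\begin{proposition}\label{prop_unibranch}
The map $\cB/W_\cS\to\cS$ is bijective and is the normalization of $\cS$. The completed local ring of $\cB/W_\cS$ at the point over $x$ is a power series ring over $\widehat\sO_{A,1}^{\,W_C}$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm_unique}, the fibres of $\cB\to\cS$ are the $W_\cS$-orbits. For general $z$ and $y\in zC$, the operator $\Ad(y)-1$ is invertible on $\fg/\fp$, so $G\times^PP\to G$ is \'etale at $1*y$. Thus $\cB\to\cS$ is separable, and $\cB/W_\cS\to\cS$ is a finite birational map from a normal variety. Choose functions $u=(u_1,\dots,u_d)$ on $G$ which restrict to local coordinates on $O$ at $x$. Then $(u,\epsilon)\colon\cB\to\mathbb{A}^d\times A$ is $W_C$-equivariant and \'etale at $(x,1)$. This gives the last assertion.
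\end{proof}

\subsection{Crossing a wall}

The cones $\fa_P^+$, for the parabolic subgroups $P=LU$, are the closed chambers of a hyperplane arrangement in $\fa$. Let $\cL_\lambda$ be the linearized line bundle on $G/P$ attached to $\lambda$, with the sign for which interior points of $\fa_P^+$ are ample. We use the same symbol for its pull-backs. The map $\fa\to\Pic^G(Y_P)_\R$ is injective, as one sees at a $Z$-fixed point of $C$.

\begin{lemma}\label{lem_class}
The class of each boundary divisor $E$ of $Y_P$ in $\Pic^G(Y_P)_\R$ is $\cL_{\lambda_E}$ for some $\lambda_E\in\fa$. The $\lambda_E$ are linearly independent.
\end{lemma}

\begin{proof}
Identify $CU$ with $C\times U$ and let $y\in C$. The fibre of $E\cap CU$ over $y$ is a hypersurface in the affine space $U$. Its equation is an eigenvector for $C_L(y)$. By Corollary \ref{cor_rigid}(i), a power of the equation extends to an $L$-eigenfunction on $L\times^{C_L(y)}U$. A further power is a function $f_E$ on $CU$ with zero set $E\cap CU$. It is $U$-invariant, since $f_E(u\cdot q)/f_E(q)$ is a unit on $U\times CU$. This gives $\lambda_E$. A monomial of weight zero in the $f_E^{\pm1}$ is constant, because $P$ has a dense orbit. So the weights are independent.
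\end{proof}

Let $P,P'$ have adjacent chambers, and let $Q=MU_Q$, with $L\le M$, be the parabolic subgroup they generate. The common wall spans $X^*(M)_\R$. By Lemma \ref{lem_trans}, the variety $Y_Q=G\times^Q(\Ind_L^MC)U_Q$ is open in both $Y_P$ and $Y_{P'}$.

\begin{lemma}\label{lem_wall}
One of the following holds, and which one depends only on $M$.
\begin{enumerate}
\item[(a)] The complement of $Y_Q$ has codimension at least $2$ in $Y_P$ and in $Y_{P'}$, and the two maps $\fa\to\Pic^G(Y_Q)_\R$ agree.
\item[(b)] $Y_P\setminus Y_Q$ contains exactly one divisor $E$, and $\lambda_E$ is orthogonal to $X^*(M)$. The reflection in $X^*(M)_\R$ belongs to $N_M(L,C)/L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Y_P=G\times^Q(Y_{P\cap M}\times U_Q)$, so we may assume that $M=G$. Take $x\in CU$ and let $S$ be a maximal torus of $C_G(x)$. Then $P$ is a minimal polarization and a maximal parabolic subgroup, so it is linked to no other polarization. Let $\lambda\in\fa_P^+$ span the line orthogonal to $X^*(G)$.

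Suppose that $Y_P$ has a boundary divisor $E$. Since $f_E(x)\ne0$, the character $\lambda_E$ is trivial on $S\ge Z(G)^\circ$. So it is a non-zero multiple of $\lambda$, the divisor $E$ is unique, and $\lambda|_S=0$. By Proposition \ref{prop_linked}, $P$ is the only proper polarization of $x$. As $\gamma_{P',C}$ is also birational, the pairs $(P',C)$ and $(P,C)$ are conjugate. The conjugating element can be chosen in $N_G(L,C)$, and it acts on $\fa$ as the required reflection.

Suppose that $Y_P$ has no boundary divisor. Lemma \ref{lem_two}(ii) with $\cE=\varnothing$ gives $\lambda|_S\ne0$. Take $\theta$ as in Lemma \ref{lem_theta}. Then $\theta(P)\neq P$, and its datum is conjugate to $(L,C)$. So $\theta(P)$ is the polarization of $x$ given by $\gamma_{P',C}$. Its dominant character $\lambda\circ\theta^{-1}$ has length $|\lambda|$, so it corresponds to $-\lambda\in\fa^+_{P'}$, and it restricts to $-\lambda|_S$. Thus the two maps $\fa\to\Pic^G(O)_\R\subset X^*(S)_\R$ agree. By the previous paragraph, $Y_{P'}$ has no boundary divisor either.
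\end{proof}

\begin{corollary}\label{cor_refl}
The group $W_C$ is generated by the reflections in the walls of type (b), and it contains no other reflections.
\end{corollary}

\begin{proof}
Let $W'\le W_C$ be the subgroup they generate. Each reflection in $W'$ is conjugate to a generator, so it is of type (b). Let $\fm$ be a closed chamber of $W'$. The cones $\fa_P^+\subset\fm$ are connected through walls of type (a). So the corresponding varieties $Y_P$ agree after shrinking, and so do the injective maps $\fa\to\Pic^G(Y_P)_\R$. An element $w\in W_C$ gives an isomorphism $Y_P\to Y_{wP}$ which is the identity on $O$ and takes $\cL_\lambda$ to $\cL_{w\lambda}$. Hence $w\fm=\fm$ forces $w=1$, and $W_C=W'$.
\end{proof}

\subsection{The normalization}

Let $\Phi$ be the connected component at $(x,1)$ of the scheme-theoretic fibre of $\cB\to\cS$ over $x$. It is a finite subscheme of $A$. By equivariance, $O\times\Phi\subset\cB\times_A\Phi$. Both schemes are flat over $\Phi$ with closed fibre $O$, so they are equal. In particular, each $\eta\in T_1\Phi$ gives an invariant section $\tilde\eta=(0,\eta)$ of the tangent bundle of $\cB$ along $O$. We view it as a rational section of $T_{\cY_P}|_{Y_P}$.

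\begin{lemma}\label{lem_pole}
If $\eta\ne0$, then $\tilde\eta$ has a pole along some boundary divisor of $Y_P$. The set of its poles does not change when $P$ crosses a wall of type (a).
\end{lemma}

\begin{proof}
Suppose that $\tilde\eta$ is regular. Its image in the tangent bundle of $G/P$ is an equivariant morphism $CU\to\fg/\fp$, which vanishes by the signs of the $Z$-weights. Its image in $T_G$ is zero as well. Since $\cY_P$ is a subvariety of $G\times G/P$, we get $\eta=0$.

For a wall with parabolic subgroup $Q=MU_Q$, let $\cB^M\subset M\times A$ be the analogue of $\cB$ for $M$. Then $\cY_Q:=G\times^Q(\cB^M\times U_Q)$ is open in both $\cY_P$ and $\cY_{P'}$, and its fibre over $1$ is $Y_Q$. This proves the second assertion.
\end{proof}

\begin{theorem}\label{thm_normalization}
Let $G$ be connected reductive, in any characteristic. Every birational sheet of $G$ is unibranch, and its normalization is smooth.
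\end{theorem}

\begin{proof}
By Proposition \ref{prop_unibranch}, it remains to show that $A/W_C$ is smooth at $1$. To each reflection $s\in W_C$ attach the primitive cocharacters $\pm\alpha^\vee$ of $A$ which it negates. Then $1-s=\alpha\otimes\alpha^\vee$ with $\alpha\in X^*(A)$. By Corollary \ref{cor_refl}, we obtain a root datum with Weyl group $W_C$. Fix a chamber $\fm$, with simple reflections $s_i$ and simple coroots $\alpha_i^\vee$. Put $\eta_i=d\alpha_i^\vee(1)$, a non-zero vector in $T_1A$.

Choose $\fa_P^+\subset\fm$ with a wall fixed by $s_i$, and let $Q$, $M$ and $E_i$ be as in Lemma \ref{lem_wall}(b). An $s_i$-invariant formal function on $A$ restricts along $\alpha_i^\vee(t)$ to a power series in $t+t^{-1}-2$, so $\eta_i$ kills it. Now use the equivariant \'etale coordinates $(u,\epsilon)$ on $\cB^M$ from the proof of Proposition \ref{prop_unibranch}. The tangent vector with $du=0$ and $d\epsilon=\eta_i$ kills all $s_i$-invariant functions, in particular those coming from $M$. So $(0,\eta_i)$ is tangent to $\cB^M$ along its fibre over $1$. It follows that $\eta_i\in T_1\Phi$, and that $\tilde\eta_i$ is regular on $Y_Q$. By Lemma \ref{lem_pole}, it has a pole along $E_i$ and nowhere else.

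The $E_i$ are distinct, because the $\lambda_{E_i}$ are orthogonal to distinct hyperplanes. So the $\eta_i$ are linearly independent. Equivalently, the order of the torsion subgroup of $X_*(A)/\sum\mathbb{Z}\alpha_i^\vee$ is invertible in $k$. A complement to this torsion subgroup defines an equivariant \'etale isogeny $A'\to A$ such that the coroot lattice is saturated in $X_*(A')$. Then $k[A']^{W_C}$ is a polynomial ring, in the orbit sums of fundamental weights, over a Laurent polynomial ring \cite[VI, \S3.4]{Bou}. Finally, $A'/W_C$ and $A/W_C$ have the same completion at $1$.
\end{proof}

\subsection{Smoothness}

We use the following theorem of Artin \cite[Theorems 1 and 3]{Ar}; see also \cite[\S2]{SB}. Let $\Def$ be the base of the miniversal deformation of a rational double point over $k$. There is a finite morphism $\Res\to\Def$ of spectra of power series rings, \'etale over the locus of smooth fibres, with this property: for a deformation induced by a map from a complete local base to $\Def$, the lifts of that map to $\Res$ correspond bijectively to the simultaneous minimal resolutions of the deformation.

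An automorphism $\sigma$ of the singularity, of finite order invertible in $k$, acts on the miniversal family, and equivariant deformations are induced from the fixed scheme $\Def^\sigma$ \cite{Ri}. It then acts on $\Res$. The schemes $\Def^\sigma$ and $\Res^\sigma$ are regular.

\begin{theorem}\label{thm_smooth}
Let $G$ be connected reductive and $p\ne2,3$. Then every birational sheet of $G$ is smooth.
\end{theorem}

\begin{proof}
We show that $\Phi$ has length at most $|W_C|$. The fibre of $\cB\to\cS$ over $x$ then has length at most $|W_\cS|$, which is the degree of this finite map. So the map is flat over $x$, and $\cS$ is regular at $x$ because $\cB$ is.

\emph{Step 1. Transversal surfaces.}
Fix $P=LU$. Let $X=X_O$, let $\widehat Y$ be the fibre of $\widehat\cY_P$ over $1$, and let $\pi\colon\widehat Y\to X$ be the induced map. Let $X'\subset X$ be the open union of the orbits of codimension at most $2$. By Corollary \ref{cor_rigid}(ii) for $C$, the singular locus of $\widehat Y$ has codimension at least $3$. It is $G$-stable, so it misses $\pi^{-1}(X')$. Thus $\pi$ is a resolution over $X'$, and it is crepant by Corollary \ref{cor_form}.

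The fibres of $Y_P\to G$ over a class $O'$ have dimension at most $\frac12(d-\dim O')$ \cite[Proposition 1.2(b)]{Lu84}. So every boundary divisor of $Y_P$ lies over an orbit of codimension $2$ in $X$. Let $O_1,\dots,O_n$ be the orbits which occur, and pick $x_j\in O_j$.

The local ring of $X$ at the generic point of $O_j$ has a crepant resolution, so it is a rational double point. By Lipman's classification \cite[\S24]{Li}, each exceptional curve is an integral conic over an extension of $k(O_j)$ of degree at most $3$. Since $p\ne2,3$, this extension is separable, and the conic is smooth away from at most one rational point. By homogeneity, every point of $\pi^{-1}(O_j)$ therefore lies on a subvariety which is smooth over $O_j$.

Let $t=(t_1,\dots,t_{d-2})$ be functions on $X$ which restrict to local coordinates on $O_j$ centred at $x_j$. By the previous paragraph, $t\circ\pi$ is smooth along $\pi^{-1}(x_j)$. As $X'$ is Cohen--Macaulay, the surface $\{t=0\}\subset X$ is normal at $x_j$. Its preimage is a crepant resolution. So it has a rational double point at $x_j$, with exceptional locus $\pi^{-1}(x_j)$.

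The stabilizer of $x_j$ in $G$ acts on the Dynkin diagram of $\pi^{-1}(x_j)$. Its orbits correspond to the boundary divisors over $O_j$, and a cyclic subgroup of order at most $3$ of its image has the same orbits. Since $p\ne2,3$, a generator lifts to an element $\sigma_j$ of the stabilizer, of finite order invertible in $k$. We choose $t$ to span a $\sigma_j$-stable space.

\emph{Step 2. Deforming the surfaces.}
Let $\cX$ be the normalization of the closure of $\cB$ in $G\times A$. For every $P'$ with Levi factor $L$, the map $\widehat\cY_{P'}\to\cX$ is projective and birational. Over the general points of $A$, the operators $\Ad(y)-1$, for $y\in\overline{C_a}$, are invertible on $\fg/\fl$. There $\widehat\cY_{P'}$ coincides with $G\times^L(Z\times^{Z_C}X_C)$ and maps isomorphically to $\cX$, and $\cL_\lambda$ is pulled back from $G/L$.

On $X'$ we have $R^i\pi_*\sO=0$ for $i>0$. By base change, $\cX$ is flat over $A$ near $X'$, with fibre $X'$ over $1$. Its restriction to $\Phi$ is a flat deformation of the normal variety $X'$ which equals $O\times\Phi$ outside codimension $2$. So this restriction is $X'\times\Phi$, equivariantly.

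Lift the functions $t$ from $X'\times\Phi$ to $\cX$, equivariantly for $\sigma_j$. Complete their zero locus at $x_j$. This is a $\sigma_j$-equivariant deformation $\Sigma_j$ of the rational double point over $\widehat A=\Spec\widehat\sO_{A,1}$, and it is constant over $\Phi$. Every $\widehat\cY_{P'}$ induces an equivariant simultaneous resolution of $\Sigma_j$, and the generic fibre of $\Sigma_j$ is smooth.

It follows that the finite morphism $\Res^{\sigma_j}\to\Def^{\sigma_j}$ of regular local schemes is \'etale at some point. So it is flat. Let $\cT$ be the fibre product over $\widehat A$ of the schemes $\widehat A\times_{\Def^{\sigma_j}}\Res^{\sigma_j}$. It is finite, flat and generically \'etale over $\widehat A$, and it classifies $n$-tuples of equivariant simultaneous resolutions.

\emph{Step 3. The length of $\Phi$ is at most $\deg\cT$.}
Over $\Phi$, the family $\widehat\cY_P$ resolves the constant deformations. This gives a morphism from $\Phi$ to the closed fibre of $\cT$. We check that it is injective on tangent spaces, and hence a closed embedding.

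Let $0\ne\eta\in T_1\Phi$. By Lemma \ref{lem_pole}, $\tilde\eta$ has a pole along a divisor $E$, lying over $O_j$ say. The leading coefficient of $\tilde\eta$ along $E$ is $G$-invariant. So it does not vanish at a general point of a curve in $E\cap\pi^{-1}(x_j)$. Near such a point, trivialize the first order deformation of $\widehat Y$ in the direction $\eta$, compatibly with the smooth map $t$. This trivialization differs from the one over $O$ by a rational vector field which is tangent to the fibres of $t$ and has the same polar part as $\tilde\eta$. Its restriction to $\{t=0\}$ still has a pole. So the first order resolution given by $\eta$ is not the constant one.

\emph{Step 4. We have $\deg\cT\le|W_C|$.}
Choose a local map $\Spec k[[\tau]]\to\widehat A$ whose generic point is general in $A$ and over which $\cT$ has $\deg\cT$ distinct sections. Let $\Sigma_j'$ be the base change of $\Sigma_j$. A simultaneous resolution of $\Sigma_j'$ is small, so its Picard group is $\Cl(\Sigma_j')$. By \cite[Theorem 12.1]{Li}, a line bundle on it is determined by its degrees on the exceptional curves. Put
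\[
N=\prod_j\Cl(\Sigma_j')_\R^{\sigma_j}.
\]
Each section of $\cT$ has a non-empty open ample cone in $N$. Distinct sections have disjoint cones, since a small resolution is the Proj of the section ring of any ample class.

The bundles $\cL_\lambda$ define a linear map $\kappa\colon\fa\to N$. It is the same for all parabolic subgroups with Levi factor $L$, because the bundles agree off the closed fibre, which is a principal prime divisor. It is surjective. Indeed, the intersection form on the exceptional curves is non-degenerate, so the degrees of the classes $\cL_{\lambda_E}$ of Lemma \ref{lem_class} span all invariant degree vectors.

Hence each ample cone contains $\kappa(\lambda)$ for some $\lambda$ in the interior of a chamber $\fa_{P'}^+$. So each section is the one induced by some $\widehat\cY_{P'}$.

Finally, let $P'$ and $P''$ be separated by a wall of type (a), with parabolic subgroup $Q$. Take $\lambda$ in the relative interior of $\fa_Q^+$. On either side, the $G$-translates of an exceptional curve sweep out a divisor, so the curve meets $Y_Q$. Since $Y_Q$ injects into $G\times G/Q$, the curve is not contracted in $G/Q$. Thus $\kappa(\lambda)$ is ample on both sides, and $P'$ and $P''$ give the same section. By Corollary \ref{cor_refl}, the number of sections is at most the number of chambers of $W_C$, which is $|W_C|$.
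\end{proof}

\begin{remark}
The hypothesis $p\neq2,3$ is used only in Step 1, to obtain smooth transversal surfaces in $\widehat Y$ and symmetries $\sigma_j$ of invertible order. For $p=2,3$ we have neither a proof of smoothness nor an example of a singular birational sheet.
\end{remark}

\end{document}
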